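# Coset models and inner conformal symmetry without a stress-energy tensor

Claude

*Autonomous unpublished manuscript*

**Abstract.** Köster proved that a chiral subnet $\mathcal A\subset\mathcal B$ with a stress-energy tensor has two properties. Its inner conformal symmetry acts on $\mathcal B$ by net-endomorphisms, and its local relative commutants form the maximal coset model. We prove both statements for all strongly additive subnets, for all conformally covariant derivatives of the $U(1)$ current, and for finite or infinite tensor products of these with subnets of Köster's type. The second statement is also proved for all 3-regular subnets. For an arbitrary subnet, we show that commuting with $\mathcal A$ across a single end point of the localisation interval already characterises the coset model. Whether the two statements hold with no hypothesis at all remains open.

## 1 Introduction

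Every chiral conformal subtheory $\mathcal A\subset\mathcal B$ carries its own implementation $U^{\mathcal A}$ of the Möbius group by global observables of $\mathcal A$. It also determines a maximal coset model $\mathcal C_{max}$, which consists of the local observables of $\mathcal B$ commuting with all of $\mathcal A$. Both objects are defined by global data. The main theorem of Köster's thesis [K03, Theorem IV.13], see also [K04], says that they nevertheless respect the local structure:

- **(N)** *Net-endomorphism property.* The dilatations in $U^{\mathcal A}$ induce automorphisms of $\mathcal B(\mathbb R_+)$.
- **(I)** *Isotony.* For every interval $I$, the local relative commutant $\mathcal C_I:=\mathcal A(I)'\cap\mathcal B(I)$ equals $\mathcal C_{max}(I)$.

That theorem rests on an *Additional Assumption*, which expresses the presence of a stress-energy tensor in $\mathcal A$. The thesis shows that the derivatives $\Phi^{(n)}$ of the $U(1)$ current have no such tensor, and asks how to do without one.

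Weiner [We05] later proved that subnets of diffeomorphism covariant nets are diffeomorphism covariant, which settles the matter for such $\mathcal B$; cf. [CKLW18, §3.4]. For strongly additive $\mathcal A$, statement (I) is elementary. We know of no earlier proof of (N) in that case, and strongly additive nets without diffeomorphism symmetry do exist [CW05]. The closest result is due to Xu [X05]: if $\mathcal A$ is strongly additive and $U^{\mathcal A}$ is the full Möbius representation of $\mathcal B$, then $\mathcal A(I_1)\vee\mathcal B(I_2)=\mathcal B(I)$ whenever $I_1,I_2$ arise from $I$ by deleting a point. The general status of (I) is recorded as unclear in [X25].

Our approach to (N) is to guess the algebra into which an inner translation moves $\mathcal B(\mathbb R_+)$. The candidate is a relative commutant, and it defines a half-sided modular inclusion for every subnet. Under two conditions that do not mention diffeomorphisms, we identify the translations of this inclusion with the inner ones. This gives (N) together with the formula

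$$\operatorname{Ad}_{U^{\mathcal A}(\tilde T(a))}\mathcal B(0,\infty)=\mathcal B(0,\infty)\cap\mathcal A(-\infty,a)',\qquad a>0 .$$

Our approach to (I) is independent of (N). It uses a Reeh–Schlieder argument in which convergence of vectors is improved to convergence in operator norm.

Section 3 treats (N) and Section 4 treats (I). Section 5 verifies the hypotheses and collects the results in Theorem 13, which contains Köster's theorem as a special case. We do not reach the unconditional statement; Section 6 explains what is missing.

## 2 Assumptions, conventions, and notions

We use the definitions of [K03, §II.1]. Thus $\mathcal B$ is a local Möbius covariant net on a separable Hilbert space $\mathscr H$, with positive-energy representation $U$, unique vacuum $\Omega$ and vacuum state $\omega$. The net $\mathcal A\subset\mathcal B$ is an isotonous covariant subnet.

We identify $S^1$ with $\mathbb R\cup\{\infty\}$ and put $\alpha_g=\operatorname{Ad}_{U(g)}$. The groups $T(a)x=x+a$, $D(t)x=e^tx$, $S(n)x=x/(1+nx)$ and the rotations $R$ have lifts $\tilde T,\tilde D,\tilde S,\tilde R$ to the universal covering group. Let $e$ be the projection onto $\overline{\mathcal A(I)\Omega}$, and set

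$$\mathcal A(S^1)=\bigvee_I\mathcal A(I),\qquad \mathcal A(\mathbb R)=\bigvee_{c\in\mathbb R}\mathcal A(-\infty,c),\qquad \mathcal C_{max}(I)=\mathcal A(S^1)'\cap\mathcal B(I).$$

We need the following known facts.

**(a)** The nets $\mathcal B$ and $\mathcal Ae$ have the Reeh–Schlieder property, satisfy Haag duality on $S^1$, are additive for open coverings, and consist of factors [BGL93, FG93, FJ96]. The modular data of $M:=\mathcal B(\mathbb R_+)$ are $\Delta^{it}=U(D(-2\pi t))$ and a conjugation $J$ implementing $x\mapsto -x$ on both nets.

**(b)** The map $u\mapsto ue$ is an isomorphism on each $\mathcal A(I)$, and there is an $\omega$-preserving normal conditional expectation $\mathcal B(I)\to\mathcal A(I)$. Whenever such an expectation onto a subalgebra exists, the modular group restricts to the modular group of the subalgebra [T72].

**(c)** There is a unique representation $U^{\mathcal A}$ of the covering group in $\mathcal A(S^1)$ which implements $\alpha$ on $\mathcal A$. One has $U=U^{\mathcal A}U^{\mathcal A'}$ with $U^{\mathcal A'}$ in $\mathcal A(S^1)'$. Both factors are strongly continuous, have positive energy and fix $\Omega$ [K03, §II.2]. We abbreviate $T^{\mathcal A}(s)=U^{\mathcal A}(\tilde T(s))$, and similarly $D^{\mathcal A}$, $S^{\mathcal A}$, $T^{\mathcal A'}$. Conjugation by $J$ fixes $D^{\mathcal A}(t)$ and inverts $T^{\mathcal A}(s)$ and $S^{\mathcal A}(n)$. A vector fixed by $D^{\mathcal A}$ is fixed by $U^{\mathcal A}$ [K03, Lemma A.1].

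**(d)** Let $\Omega$ be cyclic for $N\subset M$, and suppose $\Delta^{-it}N\Delta^{it}\subset N$ for $t\ge0$. Then there is a strongly continuous unitary group $V$ with positive generator, fixing $\Omega$, such that $V(1)MV(-1)=N$ and

$$\Delta^{it}V(s)\Delta^{-it}=V(e^{-2\pi t}s),\qquad JV(s)J=V(-s). \tag{1}$$

This is Wiesbrock's theorem [Wi93], with complete proof in [AZ05].

**(e)** If $\Omega$ is cyclic and separating for $N$, the real subspace $H(N):=\overline{N_{sa}\Omega}$ consists of the vectors $\xi$ with $\langle\xi,c\Omega\rangle=\langle c^*\Omega,\xi\rangle$ for all $c\in N'$. Put $H:=H(M)$. A unitary maps $H$ onto $H$ exactly when it commutes with $\Delta$ and $J$. A unitary group with positive generator which satisfies (1) maps $H$ into itself for $s\ge0$ [BGL02, §3]. In particular,

$$D^{\mathcal A}(t)H=H\quad(t\in\mathbb R),\qquad T^{\mathcal A}(s)H\subset H\quad(s\geq0). \tag{2}$$

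**(f)** The Additional Assumption requires a strongly continuous projective unitary representation of $\mathrm{Diff}_+(S^1)^\sim$ on $\mathscr H$. It must represent diffeomorphisms localised in $I$ by elements of $\mathcal A(I)$, and agree with $D^{\mathcal A}$ on dilatations up to phases. By [K03, Lemma IV.12], it implies (N) and

$$\textbf{(G)}\qquad D^{\mathcal A}(t)\in\mathcal A(\mathbb R_+)\vee\mathcal A(\mathbb R_-)\quad\text{for all }t .$$

## 3 Net-endomorphism property

For $a>0$ define

$$M_a:=M\cap\mathcal A(-\infty,a)',\qquad\text{so that}\qquad M_a'=\mathcal B(-\infty,0)\vee\mathcal A(-\infty,a).$$

The first lemma holds for every subnet.

**Lemma 1.** *There is a unitary group $V$ with positive generator, fixing $\Omega$ and satisfying (1), such that $V(a)MV(-a)=M_a$ for all $a>0$. On $\mathcal A(\mathbb R)$ one has $\operatorname{Ad}_{V(s)}=\alpha_{T(s)}$ for all real $s$.*

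**Proof:** Since $\mathcal B(a,\infty)\subset M_a\subset M$, the vacuum is cyclic and separating for $M_a$. Moreover $\alpha_{D(t)}M_a=M_{e^ta}$. Hence (d) applies to $M_1\subset M$, and scaling gives $V(a)MV(-a)=M_a$.

The modular group of $M_a$ is therefore $\Delta_a^{it}=V(a)\Delta^{it}V(-a)$. By (1),

$$\Delta_a^{it}\Delta_b^{-it}=V\big((a-b)(1-e^{-2\pi t})\big),\qquad a,b>0. \tag{3}$$

Now $\mathcal A(-\infty,a)\subset M_a'\subset\mathcal B(-\infty,a)$, so the expectation in (b) restricts to $M_a'$. The modular groups of $M_a'$ and $\mathcal B(-\infty,a)$ thus agree on $\mathcal A(-\infty,a)$. Writing $D_a(t)=T(a)D(t)T(-a)$, this means

$$\operatorname{Ad}_{\Delta_a^{it}}=\alpha_{D_a(-2\pi t)}\quad\text{on }\mathcal A(-\infty,a). \tag{4}$$

Let $u\in\mathcal A(-\infty,c)$ and $s\in\mathbb R$. Choose $t>0$ and $a,b>\max(c,0)$ with $(a-b)(1-e^{-2\pi t})=s$. The map $D_b(2\pi t)$ sends $(-\infty,c)$ into itself, so (4) may be applied first for $b$ and then for $a$. Since $D_a(-2\pi t)D_b(2\pi t)=T(s)$, equation (3) gives $\operatorname{Ad}_{V(s)}u=\alpha_{T(s)}u$. $\square$

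The group $V$ acts on $M$ in the way we want $T^{\mathcal A}$ to act. To compare the two we need control over long products of elements of $\mathcal B(-\infty,0)$ and $\mathcal A(-\infty,1)$.

**Definition 2.** The subnet $\mathcal A\subset\mathcal B$ has the *fragmentation property* if for every $\varepsilon\in(0,1)$ there is a finite $b>0$ such that $M_1'$ lies in the $\sigma$-weakly closed linear span of

$$\mathcal A(-\infty,b)\,\mathcal B(-\infty,\varepsilon)\,\mathcal A(-\infty,b).$$

**Lemma 3.** *With $\varepsilon$ and $b$ as in Definition 2, one has $T^{\mathcal A}(b)\,U(T(\varepsilon))H\subset V(1)H$.*

**Proof:** Take a self-adjoint $x\in\mathcal B(\varepsilon,\infty)$ and put $X=T^{\mathcal A}(b)xT^{\mathcal A}(-b)$. This operator commutes with $\mathcal A(-\infty,b)$. Since $T^{\mathcal A}$ commutes with the translations $U(T(\cdot))$, relation (2) gives

$$X\Omega\in U(T(\varepsilon))H=H(\mathcal B(\varepsilon,\infty)).$$

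Hence $\omega([X,y])=0$ for all $y\in\mathcal B(-\infty,\varepsilon)$.

Replace $y$ by $u_1yu_2$ with $u_1,u_2\in\mathcal A(-\infty,0)$. We obtain $\omega(u_1[X,y]u_2)=0$, and the Reeh–Schlieder property yields $e[X,y]e=0$. Consequently, for all $u_1,u_2\in\mathcal A(-\infty,b)$,

$$\omega([X,u_1yu_2])=\omega(u_1[X,y]u_2)=0 .$$

By fragmentation, $\omega([X,c])=0$ for every $c\in M_1'$. According to (e), this says $X\Omega\in H(M_1)=V(1)H$. The vectors $x\Omega$ are dense in $U(T(\varepsilon))H$, and the claim follows. $\square$

The next step separates the two factors of $U$ by scaling only one of them. This device goes back to [K03, Corollary II.15].

**Theorem 4.** *Suppose that $\mathcal A\subset\mathcal B$ has the fragmentation property and that $D^{\mathcal A}(t)\in\mathcal A(\mathbb R)$ for all $t$. Then*

$$\operatorname{Ad}_{T^{\mathcal A}(a)}\mathcal B(0,\infty)=\mathcal B(0,\infty)\cap\mathcal A(-\infty,a)',\qquad a>0, \tag{5}$$

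*and $U^{\mathcal A}$ has the net-endomorphism property.*

Note that the hypothesis on $D^{\mathcal A}$ follows from (G).

**Proof:** Put $Z(s)=T^{\mathcal A}(-s)V(s)$ and $Z=Z(1)$. By Lemma 1, $Z$ commutes with $\mathcal A(\mathbb R)$, hence with $D^{\mathcal A}(t)$. Using (2) we get

$$D^{\mathcal A}(t)V(1)H=T^{\mathcal A}(e^t)ZH .$$

The left side lies in $H$, because $V(1)H=H(M_1)\subset H$. Letting $t\to-\infty$ gives $ZH\subset H$.

For the opposite inclusion, apply $D^{\mathcal A}(t)$ to the inclusion in Lemma 3. The result is

$$T^{\mathcal A}\big(e^t(b+\varepsilon-1)\big)\,T^{\mathcal A'}(\varepsilon)H\subset ZH .$$

Letting first $t\to-\infty$ and then $\varepsilon\to0$, we find $H\subset ZH$.

Thus $ZH=H$, so $Z$ commutes with $\Delta$. But $\Delta^{it}Z\Delta^{-it}=Z(e^{-2\pi t})$, which tends strongly to $1$ as $t\to\infty$. Hence $Z(s)=1$ for all $s>0$, and (5) follows from Lemma 1.

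It remains to pass from translations to dilatations. By (5),

$$\mathcal B(a,\infty)\subset\operatorname{Ad}_{T^{\mathcal A}(a)}M\subset M,\qquad a>0.$$

As $T^{\mathcal A}$ commutes with $U(T(\cdot))$, it follows that

$$\operatorname{Ad}_{T^{\mathcal A}(s)}\mathcal B(0,\infty)\subset\mathcal B(-|s|,\infty),\qquad s\in\mathbb R. \tag{6}$$

Take $I_1=(3,4)$, $I_2=(2,5)$, $I_3=(1,6)$ and $I_4=\mathbb R_+$. For $j=1,2,3$ let $\tilde T_j$ be the conjugate of $\tilde T$ by a Möbius transformation carrying $\mathbb R_+$ onto $I_j$. Conjugating (6) gives

$$\operatorname{Ad}_{U^{\mathcal A}(\tilde T_j(s))}\mathcal B(I_j)\subset\mathcal B(I_{j+1})$$

for small $|s|$.

The generators of the $\tilde T_j$ are non-zero multiples of $(x-4)^2\partial_x$, $(x-5)^2\partial_x$ and $(x-6)^2\partial_x$. They form a basis of the Lie algebra. So every group element near the identity equals $\tilde T_3(s_3)\tilde T_2(s_2)\tilde T_1(s_1)$ with small $s_j$. In particular there is $t_0>0$ such that

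$$\operatorname{Ad}_{D^{\mathcal A}(t)}\mathcal B(I_1)\subset M\qquad\text{for }|t|<t_0 .$$

Since $D^{\mathcal A}(t)$ commutes with $U(D(\tau))$, the same holds for every dilate $e^\tau I_1$, with the same $t_0$. These dilates cover $\mathbb R_+$. By additivity, $\operatorname{Ad}_{D^{\mathcal A}(t)}M\subset M$ for $|t|<t_0$, and the group law proves (N). $\square$

Formula (5) extends to all subintervals. This expresses algebras of the holographic $1+1$-dimensional net of [K03, §IV.2] in purely local terms.

**Corollary 5.** *Assume the hypotheses of Theorem 4.*

1. *Let $\tilde g=\tilde T(a)\tilde S(n)\tilde D(t)$ with $a,n\ge0$, and let $K$ be the image of $\mathbb R_+$ under $\tilde g$. Then*
$$\operatorname{Ad}_{U^{\mathcal A}(\tilde g)}\mathcal B(\mathbb R_+)=\mathcal B(\mathbb R_+)\cap\mathcal A(K')'.$$
2. *One has $U=U^{\mathcal A}$ if and only if $\mathcal B(-\infty,0)\vee\mathcal A(-\infty,1)=\mathcal B(-\infty,1)$.*

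**Proof:** The antiunitary $JU(R(\pi))$ implements $x\mapsto1/x$ and conjugates $T^{\mathcal A}(n)$ into $S^{\mathcal A}(n)$. It therefore turns (5) into

$$\operatorname{Ad}_{S^{\mathcal A}(n)}M=M\cap\mathcal A(S(n)\mathbb R_-)'.$$

Apply $\operatorname{Ad}_{T^{\mathcal A}(a)}$, and use (5), (N) and $(-\infty,a)\subset K'$. This proves the first claim.

By (5), the identity in the second claim holds exactly when $T^{\mathcal A'}(1)$ normalises $M$. In that case $T^{\mathcal A'}(1)$ commutes with $\Delta$, so $T^{\mathcal A'}$ is trivial by scaling. The conjugates of the translations generate the group, hence $U^{\mathcal A'}$ is trivial. The converse is clear. $\square$

For strongly additive $\mathcal A$, the "only if" part of the second claim is Xu's result quoted in the introduction.

## 4 The isotony problem

An element of $\mathcal C_I$ commutes with the observables of $\mathcal A$ localised in $I$ or in $I'$. The difficulty is at the two end points of $I$. The following lemma allows us to move them out of the way.

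**Lemma 6.** *Let $x\in\mathcal B(I)$, let $\gamma$ be $T$ or $R$, and put $x_t=\alpha_{\gamma(t)}(x)$. Suppose that $e\,x^*x_t\,e\in\mathbb Ce$ for all $t$. Let $u\in\mathcal A(K)$, where $K\cup I$ lies in a proper interval. If $u$ commutes with $x_t$ for all $t$ in some non-empty open set $O$, then $u$ commutes with $x$.*

**Proof:** By covariance, every $e\,x_s^*x_t\,e$ is a multiple of $e$. So each $y$ in the linear span of the $x_t$ satisfies $ey^*ye=\omega(y^*y)e$, whence

$$\|ye\|=\|y\Omega\|. \tag{7}$$

For $\psi\in\mathscr H$, the function $t\mapsto\langle\psi,U(\gamma(t))x\Omega\rangle$ is the boundary value of a bounded analytic function on the upper half-plane. If it vanishes on $O$, it vanishes identically. Hence there are $y_k$ in the span of $\{x_t:t\in O\}$ with $y_k\Omega\to x\Omega$.

By (7), $y_ke\to xe$ in norm. Since $u$ commutes with $e$ and with every $y_k$, we get $[u,x]e=0$. The commutator is a local operator and the vacuum is separating, so $[u,x]=0$. $\square$

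One end point can always be dealt with.

**Theorem 7.** *For every subnet $\mathcal A\subset\mathcal B$ and all proper intervals $I\subsetneq L$,*

$$\mathcal C_{max}(I)=\mathcal A(L)'\cap\mathcal B(I).$$

**Proof:** The inclusion "$\subset$" is trivial. Let $x$ belong to the right side. The interval $L$ contains an end point of $I$; call the other end point $p$. By locality and additivity, $x$ commutes with $\mathcal A(K)$ whenever $p\notin K$.

Put $x_t=\alpha_{R(t)}(x)$. Choose an interval $K$ whose boundary contains $p$ and $R(t)p$. Then $e\,x^*x_t\,e$ commutes with $\mathcal A(K)e$ and $\mathcal A(K')e$. By Haag duality and factoriality it is a multiple of $e$.

If $K_0$ is a small interval around $p$, then $\mathcal A(K_0)$ commutes with $x_t$ for all $t$ near $\pi$. By Lemma 6 it commutes with $x$. Additivity now gives $x\in\mathcal A(S^1)'$. $\square$

The second end point leads to an exact criterion.

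**Proposition 8.** *Statement* (I) *holds if and only if*

$$e\,x^*\alpha_{T(t)}(x)\,e\in\mathbb Ce\qquad\text{for all }x\in\mathcal C_{\mathbb R_+},\ t\in\mathbb R. \tag{8}$$

**Proof:** Under (I), the operator in (8) commutes with the irreducible net $\mathcal Ae$.

Conversely, assume (8) and let $x\in\mathcal C_{\mathbb R_+}$. For $t>1$, the algebra $\mathcal A(-1,1)$ commutes with $\alpha_{T(t)}(x)$ by locality. By Lemma 6 it commutes with $x$. So $x$ commutes with $\mathcal A(-1,\infty)$, and Theorem 7 applies. Covariance gives (I) for all intervals. $\square$

Following [GLW98], we call $\mathcal A$ *$k$-regular* if $\mathcal Ae$ remains irreducible after any $k$ points are deleted from $S^1$. Every net is 2-regular. The next condition, 3-regularity, is strictly weaker than strong additivity. It holds for $\Phi^{(1)}$ [GLW98] and for all Virasoro nets [We08]. The latter paper also uses irreducibility after deleting one further point, in order to compare representations of $\mathrm{Diff}_+(S^1)$.

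**Theorem 9.** *Statement* (I) *holds if $\mathcal A$ is 3-regular. It also holds under condition* (G).

**Proof:** The operator in (8) commutes with $\mathcal A(K)e$ for every interval $K$ avoiding $0$, $t$ and $\infty$. For 3-regular $\mathcal A$ it is therefore a multiple of $e$.

Now assume (G), and let $x\in\mathcal C_{\mathbb R_+}$. Then $x$ commutes with $D^{\mathcal A}$, so $x\Omega$ is $U^{\mathcal A}$-invariant by (c). Put $X=T^{\mathcal A}(-1)xT^{\mathcal A}(1)$. This operator commutes with $\mathcal A(-1,\infty)$, and $X\Omega=x\Omega$.

For $u\in\mathcal A(\mathbb R_+)$ we get $Xu\Omega=ux\Omega=xu\Omega$, so $Xe=xe$. For $u\in\mathcal A(-1,\infty)$ this gives $[u,x]\Omega=[u,X]\Omega=0$, and hence $[u,x]=0$. Theorem 7 completes the proof. $\square$

## 5 Subnets without a stress-energy tensor

Recall the net generated by $\Phi^{(n)}$, $n\ge1$ [K03, Chapter VI; GLW98]. Its test functions form the space $\mathcal F$ of real smooth densities of weight $-n$ on $S^1$. This space carries a local invariant antisymmetric form $\sigma$.

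The kernel $\mathcal P$ of $\sigma$ consists, in the light-ray coordinate, of the polynomials of degree at most $2n$. It is a non-trivial irreducible representation of the Möbius group. The local algebras are generated by Weyl operators $W_0(f)$, with

$$W_0(f)W_0(g)=e^{i\sigma(f,g)}W_0(f+g).$$

The one-particle seminorm is dominated by the Sobolev norm of order $n+\frac12$, so $W_0$ is strongly continuous for that norm. We say that $\mathcal A$ is *of type $\Phi^{(n)}$* if $\mathcal Ae$ is isomorphic to this net.

**Proposition 10.** *The fragmentation property holds if $\mathcal A$ is strongly additive, or of type $\Phi^{(n)}$, or diffeomorphism covariant in its vacuum representation.*

**Proof:** In the first two cases, the products $\mathcal A(-\infty,\varepsilon)\mathcal A(0,1)$ span a $\sigma$-weakly dense subspace of $\mathcal A(-\infty,1)$. In the first case this is because $\mathcal A(-\infty,0)$ and $\mathcal A(0,1)$ commute and generate that algebra. In the second, one splits the test function of a Weyl operator by a partition of unity.

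Let $\mathcal X$ be the $\sigma$-weakly closed span of $\mathcal B(-\infty,\varepsilon)\mathcal A(0,1)$. It is stable under right multiplication by $\mathcal B(-\infty,0)$, by locality. It is stable under right multiplication by $\mathcal A(-\infty,1)$, by the density just shown. Since $1\in\mathcal X$, we obtain $M_1'\subset\mathcal X$.

In the third case, take a diffeomorphism localised in $(0,2)$ which maps $1$ to $\varepsilon$. It is implemented on $\mathcal A(-\infty,2)$ by a unitary $v\in\mathcal A(0,2)$. As $v$ commutes with $\mathcal B(-\infty,0)$, we have $vM_1'v^*\subset\mathcal B(-\infty,\varepsilon)$. $\square$

For strongly additive $\mathcal A$, condition (G) is immediate, because $\mathcal A(\mathbb R_+)\vee\mathcal A(\mathbb R_-)=\mathcal A(S^1)$. The nets of type $\Phi^{(n)}$ are not strongly additive, but they satisfy the same identity. The only obstruction comes from the zero modes, which label the non-covariant sectors found in [GLW98].

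**Proposition 11.** *If $\mathcal A\subset\mathcal B$ is of type $\Phi^{(n)}$, then $\mathcal A(\mathbb R_+)\vee\mathcal A(\mathbb R_-)=\mathcal A(S^1)$.*

**Proof:** For $f$ supported in a proper interval $I$, let $W(f)\in\mathcal A(I)$ be the element with $W(f)e=W_0(f)$. Write a general $f\in\mathcal F$ as a finite sum $\sum_j f_j$, with each $f_j$ supported in an arc shorter than a half circle. Put

$$W(f)=e^{-i\sum_{j<k}\sigma(f_j,f_k)}\,W(f_1)W(f_2)\cdots .$$

Any two of these arcs lie in a common proper interval, where the Weyl relations hold. The right side is therefore unchanged by reordering the summands, or by splitting one of them within its arc. Refining two decompositions by the same fine partition of unity shows that $W(f)$ is well defined. These operators obey the Weyl relations on all of $\mathcal F$, and $\alpha_g(W(f))=W(gf)$.

For $p\in\mathcal P$, the operator $W(p)$ is central in $\mathcal A(S^1)$. Since $\alpha_g$ is inner on this algebra, $W(gp)=W(p)$, that is, $W(gp-p)=1$. The elements $gp-p$ generate $\mathcal P$ as an additive group. Hence $W(p)=1$ for all $p\in\mathcal P$.

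Let $f\in\mathcal F$. Subtracting an element of $\mathcal P$, we may assume that all derivatives of $f$ of order less than $n$ vanish at $0$ and at $\infty$. Indeed, $1,\dots,x^{n-1}$ adjust the derivatives at $0$, and $x^{n+1},\dots,x^{2n}$ adjust those at $\infty$. By a partition of unity and symmetry, it then suffices to treat such an $f$ supported in a bounded interval $K\ni0$.

A distribution in $H^{-n-1/2}$ supported at $0$ is a combination of the $\delta^{(k)}$ with $k<n$, and so annihilates $f$. By the Hahn–Banach theorem, $f$ is an $H^{n+1/2}$-limit of smooth functions $g_k$ vanishing near $0$. After multiplication by a fixed cut-off function, we may assume that the $g_k$ are supported in $K$.

Then $W_0(g_k)\to W_0(f)$ strongly, and by (b) also $W(g_k)\to W(f)$. Each $W(g_k)$ lies in $\mathcal A(\mathbb R_+)\vee\mathcal A(\mathbb R_-)$, hence so does $W(f)$. $\square$

Finally, we pass to tensor products.

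**Lemma 12.** *Let $\mathcal A_1,\mathcal A_2,\dots$ be finitely or countably many mutually commuting subnets of $\mathcal B$, each satisfying* (N) *and* (G). *Then the subnet $\mathcal A_\infty$ which they generate satisfies* (N) *and* (G).

**Proof:** The global algebras $\mathcal A_k(S^1)$ commute with each other [K03, Lemma II.4]. By uniqueness, $U_m=U^{\mathcal A_1}\cdots U^{\mathcal A_m}$ is the inner representation of $\mathcal A_1\vee\dots\vee\mathcal A_m$.

By (c), the translation generators of the $U_m$ form an increasing commuting sequence. They commute with the momentum operator of $\mathcal B$ and are dominated by it. So $U_m(\tilde T(s))$ converges strongly to a unitary. The same holds for $\tilde S(n)$ by conjugation, and hence for every group element, as $\tilde T$ and $\tilde S$ generate the group.

The limit is an inner implementing representation for $\mathcal A_\infty$, so it equals $U^{\mathcal A_\infty}$. Each $U_m(\tilde D(t))$ normalises $M$ and lies in $\mathcal A_\infty(\mathbb R_+)\vee\mathcal A_\infty(\mathbb R_-)$. Both properties pass to the limit. $\square$

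We can now state the main result.

**Theorem 13.** *Let $\mathcal A\subset\mathcal B$ be a chiral conformal subnet.*

1. *Suppose that $\mathcal A$ contains finitely or countably many mutually commuting subnets, each of which is strongly additive, or is of type $\Phi^{(n)}$ for some $n$, or satisfies the Additional Assumption. Suppose that they generate $\mathcal A$, or more generally a subnet with the same inner representation as $\mathcal A$. Then $U^{\mathcal A}$ has the net-endomorphism property, and*
$$\mathcal C_{max}(I)=\mathcal A(I)'\cap\mathcal B(I)\qquad\text{for all }I .$$
2. *The last identity also holds if $\mathcal A$ is generated by any family of subnets, not necessarily commuting, each of which is 3-regular or as in part 1.*
3. *Without any hypothesis, $\mathcal C_{max}(I)=\mathcal A(L)'\cap\mathcal B(I)$ for every proper interval $L\supsetneq I$.*

**Proof:** In part 1, each of the commuting subnets satisfies (N) and (G). This follows from (f), or from Theorem 4 together with Propositions 10 and 11. By Lemma 12 the subnet they generate satisfies (N) and (G). So does $\mathcal A$, which contains it and has the same inner representation. Theorem 9 gives (I).

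In part 2, an element of $\mathcal C_I$ lies in the local relative commutant of each generating subnet. By Theorem 9 and part 1, it commutes with each of their global algebras.

Part 3 is Theorem 7. $\square$

## 6 Discussion

Theorem 13 places no restriction on the ambient theory $\mathcal B$. It covers the models which [K03] exhibits as lacking a stress-energy tensor, arbitrary tensor products of them, and all strongly additive subnets. The consequences of (N) derived in [K03] become available for these subnets. They include chiral holography and the identity of $\overline{\mathcal C_{max}(I)\Omega}$ with the space of $U^{\mathcal A}$-invariant vectors.

One would like (N) and (I) for every subnet. We have neither a proof nor a counterexample.

For (I), Proposition 8 locates the remaining difficulty. A counterexample must produce, through (8), a non-scalar operator on $e\mathscr H$ which commutes with $\mathcal Ae$ away from three points. Such operators exist for $\Phi^{(n)}$ with $n\ge2$ [GLW98], although Proposition 11 shows that there they cannot arise in this way.

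For (N), Lemma 1 always supplies a group of endomorphisms which implements the translations on $\mathcal A(\mathbb R)$. Its identification with $T^{\mathcal A}$ used fragmentation and the condition $D^{\mathcal A}(t)\in\mathcal A(\mathbb R)$. The latter is not a formality, because inequivalent sectors can become equivalent on the light-ray [We08]. We know of no subnet which violates either condition.

## References

[AZ05] H. Araki, L. Zsidó, *Extension of the structure theorem of Borchers and its application to half-sided modular inclusions*, Rev. Math. Phys. 17 (2005).

[BGL93] R. Brunetti, D. Guido, R. Longo, *Modular structure and duality in conformal quantum field theory*, Commun. Math. Phys. 156 (1993).

[BGL02] R. Brunetti, D. Guido, R. Longo, *Modular localization and Wigner particles*, Rev. Math. Phys. 14 (2002).

[CKLW18] S. Carpi, Y. Kawahigashi, R. Longo, M. Weiner, *From vertex operator algebras to conformal nets and back*, Mem. Amer. Math. Soc. 254 (2018).

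[CW05] S. Carpi, M. Weiner, *On the uniqueness of diffeomorphism symmetry in conformal field theory*, Commun. Math. Phys. 258 (2005).

[FG93] F. Gabbiani, J. Fröhlich, *Operator algebras and conformal field theory*, Commun. Math. Phys. 155 (1993).

[FJ96] K. Fredenhagen, M. Jörß, *Conformal Haag–Kastler nets, pointlike localized fields and the existence of operator product expansions*, Commun. Math. Phys. 176 (1996).

[GLW98] D. Guido, R. Longo, H.-W. Wiesbrock, *Extensions of conformal nets and superselection structures*, Commun. Math. Phys. 192 (1998).

[K03] S. Köster, *Structure of coset models*, dissertation, Göttingen 2003, arXiv:math-ph/0308031.

[K04] S. Köster, *Local nature of coset models*, Rev. Math. Phys. 16 (2004).

[T72] M. Takesaki, *Conditional expectations in von Neumann algebras*, J. Funct. Anal. 9 (1972).

[We05] M. Weiner, *Conformal covariance and related properties of chiral QFT*, thesis, Rome 2005, arXiv:math/0703336.

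[We08] M. Weiner, *Restricting positive energy representations of $\mathrm{Diff}^+(S^1)$ to the stabilizer of $n$ points*, Commun. Math. Phys. 277 (2008).

[Wi93] H.-W. Wiesbrock, *Half-sided modular inclusions of von Neumann algebras*, Commun. Math. Phys. 157 (1993).

[X05] F. Xu, *Strong additivity and conformal nets*, Pacific J. Math. 221 (2005).

[X25] F. Xu, *On singular limits of relative entropies*, arXiv:2508.03271.
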